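# Exact oracle inequalities for heteroscedastic regression with only two moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galtchouk and Pergamenshchikov proved an oracle inequality for weighted Fourier estimators in heteroscedastic regression. It assumes a finite fourth moment, its leading constant exceeds one, and its remainder is at least linear in the number $\nu$ of candidates. On their Sobolev class we obtain leading constant one and a remainder of the optimal order $\log(2\nu)/n$. We assume only that the errors are independent and centred, with bounded unknown variances. The result holds for any finite family of affine estimators of operator norm at most one, without sample splitting.

## 1. Introduction

We observe $y=\mu+\varepsilon\in\mathbb R^n$. The $\varepsilon_l$ are independent and centred, with variances $\sigma_l^2$. The candidate estimators are
$$f_j=A_jy+b_j,\qquad \|A_j\|_{\rm op}\le1,\qquad j=1,\dots,M,$$
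with deterministic $A_j$ and $b_j$. The regret of an estimator $\hat f$, in the Euclidean norm, is
$$R(\hat f)=\|\hat f-\mu\|^2-\min_j\|f_j-\mu\|^2 .$$
The letter $C$ denotes absolute constants.

### 1.1 Known results

In the model of Galtchouk and Pergamenshchikov [7], $n$ is odd, $\mu_l=S(l/n)$ and $\varepsilon_l=\sigma_l\xi_l$. The $\xi_l$ are i.i.d. with mean $0$, variance $1$ and fourth moment $\xi^*$. The $\sigma_l$ are independent of $\xi$ and satisfy $\sigma_l^2\le\sigma_*$. The candidate $\widehat S_\lambda$ multiplies the empirical coefficients in the trigonometric basis $(\phi_j)$ by weights $\lambda\in\Lambda\subset[0,1]^n$, where $|\Lambda|=\nu$.

Write $\|\cdot\|_n^2=\|\cdot\|^2/n$. Theorem 2.1 of [7] gives, for $0<\rho<1/3$,
$$\mathbb E\|\widehat S_*-S\|_n^2\le(1+\kappa(\rho))\min_\lambda\mathbb E\|\widehat S_\lambda-S\|_n^2+\mathcal B_n(\rho)/n. \tag{1}$$
The explicit quantities in (1) satisfy
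$$\kappa(\rho)\ge6\rho,\qquad \mathcal B_n(\rho)\ge\frac{18\sigma_*\nu}{\rho}+4\gamma_n,\qquad \gamma_n:=\sigma_*\bar\varrho_{1,n}+\varrho_n\,\mathbb E|\hat\varsigma_n-\varsigma_n|.$$
Here $\hat\varsigma_n$ is an estimator of $\varsigma_n=n^{-1}\sum_l\sigma_l^2$, and
$$\varrho_n=\max_\lambda\sum_j\lambda(j),\qquad \bar\varrho_{1,n}=\max_\lambda\Big\|\sum_j\lambda(j)(\phi_j^2-1)\Big\|_\infty .$$
Theorem 3.1 of [7] applies (1) to the class $W^1_r$ of periodic functions with $\int_0^1(S^2+S'^2)\le r$.

The best results elsewhere fall into three groups.

* **Light tails.** For Gaussian noise, Leung and Barron [9] and Dalalyan and Salmon [6] obtained leading constant one and a remainder of order $\log M$. The latter allow heteroscedasticity when the covariance, or an independent unbiased estimate of it, is available. Bellec [2] proved $\mathbb ER\le60\sigma^2\log M$ for general affine estimators and known variance $\sigma^2$. He also treated i.i.d. sub-Gaussian noise and, for projections, misspecified variance. Bellec and Yang [3] removed the factor $\log M$ for ordered smoothers in Gaussian noise. Peng [13] treats convex and linear aggregation in i.i.d. sub-Gaussian noise.
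* **Finitely many moments, fixed design.** The bounds in [1], [7] and [12] have leading constants above one and polynomial complexity costs.
* **Heavy tails, random design.** The procedures in [10a] and [11] compete with a fixed class of functions using an i.i.d. sample. They do not compete with estimators fitted on that same sample.

### 1.2 New results

Define the quadratic variation of $\mu$ by
$$V^2=\max_{l_0<\dots<l_m}\sum_{i=1}^m(\mu_{l_i}-\mu_{l_{i-1}})^2 .$$
Note that $V$ is at most the total variation of $\mu$.

**Theorem 1.** *There is a convex combination $\hat f$ of the candidates, computed from $y$ and $(A_j,b_j)_j$ alone, with the following properties. If $\max_l\sigma_l^2\le\sigma^2$, then*
$$\mathbb ER(\hat f)\le C(\sigma^2+V^2)\log(2M).$$
*If moreover $\mu_l=S(l/n)$, with $S$ absolutely continuous and $\int_0^1S'^2\le r$, then*
$$\mathbb ER(\hat f)\le C\big(\sigma^2\log(2M)+r\big).$$

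The errors need not be symmetric or identically distributed. Their variances need not be known, smooth in $l$, or bounded below. To my knowledge, no such bound was known for general affine estimators even with four moments and a known constant variance. Theorem 4 below also gives a deviation bound.

**Corollary 2.** *Consider the model of [7] with any finite $\Lambda$. Each of the following bounds is attained by a data-driven convex combination $\widetilde S$ of the $\widehat S_\lambda$.*

*(i) For $S\in W_r^1$, even if $\xi^*=\infty$,*
$$\mathbb E\|\widetilde S-S\|_n^2\le\mathbb E\min_\lambda\|\widehat S_\lambda-S\|_n^2+C\,\frac{\sigma_*\log(2\nu)+r}{n}.$$

*(ii) For every $S$, with $\omega=\max_l\mu_l-\min_l\mu_l$,*
$$\mathbb E\|\widetilde S-S\|_n^2\le\mathbb E\min_\lambda\|\widehat S_\lambda-S\|_n^2+\frac{C(\xi^*\sigma_*+\omega^2)\log(2\nu)+8\gamma_n}{n}.$$

*(iii) For every $S$,*
$$\mathbb E\|\widetilde S-S\|_n^2\le\min_\lambda\mathbb E\|\widehat S_\lambda-S\|_n^2+\frac{18\xi^*\sigma_*\nu+4\gamma_n}{n}.$$

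*If the $\sigma_l$ are known, $\gamma_n$ can be replaced by $0$.*

For the example grid of Pinsker weights in [7], we have $\nu\le(\log n)^{5/2}$. Part (i) then bounds the excess risk by $O(n^{-1}\log\log n)$. In contrast, when the oracle risk has order $n^{-2/3}$, the excess allowed by (1) is at least of order $n^{-5/6}$ for every $\rho$.

Part (iii) is an elementary complement. It has exactly the hypotheses of (1), leading constant one, and a remainder at most $\mathcal B_n(\rho)/n$ whenever $\rho\le1/\xi^*$.

**Proposition 3 (lower bounds).**

*(i) In the model of [7], let the errors be $N(0,\sigma_*)$. Let $m$ be an integer with $1\le m\le n$ and $88\sigma_*m^3\le rn$. There is a set $\Lambda$ with $\nu=2^m$ such that every estimator $\widetilde S$ satisfies*
$$\sup_{S\in W^1_r}\Big(\mathbb E\|\widetilde S-S\|_n^2-\min_\lambda\mathbb E\|\widehat S_\lambda-S\|_n^2\Big)\ge\frac{\sigma_*\log_2\nu}{56n}.$$

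*(ii) Let $d\ge1$ be an integer, $M\ge2^d$, $n\ge dM$ and $B>0$. There are $M$ deterministic candidates, each with $V^2\le2B^2$, and a known i.i.d. noise law with variance $\sigma^2\in[B^2M^{-1/d},4B^2M^{-1/d}]$, such that every estimator satisfies*
$$\max_{\mu\in\{f_1,\dots,f_M\}}\mathbb ER(\hat f)\ge dB^2/4 .$$

By (i), the order in Corollary 2(i) is optimal for fixed $\sigma_*$ and $r$. Taking $d=1$ in (ii) gives regret at least $\sigma^2M/16$. So under finite variance, a logarithmic bound for general affine estimators must depend on the signal.

Our absolute constants are large and have not been optimized. We do not recover the $M$-free Gaussian bound of [3] for ordered families.

## 2. The estimator

Fix an integer $k\ge\max(16,\log M)$ and put $K=800k$. For $t\in\mathbb R^n$, let $\operatorname{Top}(t)$ be the sum, with signs, of the $\min(K,n)$ entries that are largest in absolute value. Ties are broken by index. Let $\|t\|_{[K]}$ be the Euclidean norm of those entries. The symbol $\circ$ denotes the coordinatewise product.

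Let $g=g(y)\in\mathbb R^n$ be any pilot estimator. For a pair $(i,j)$, write
$$\Delta=\tfrac12(A_i-A_j),\qquad u=\tfrac12(f_i-f_j)=h+\Delta\varepsilon,\qquad D_l=\Delta_{ll},$$
where $h$ is deterministic. Let $c_l$ be the norm of the $l$-th column of $\Delta$, so that $|D_l|\le c_l\le1$. The losses $L_i=\|f_i-\mu\|^2$ satisfy
$$L_i-L_j=\|f_i-y\|^2-\|f_j-y\|^2+4\langle\varepsilon,u\rangle. \tag{2}$$
We estimate $\langle\varepsilon,u\rangle$ in one of two ways.

**Version A (no information on the variances).** Group the indices with $D_l\neq0$ into the classes
$$\{l:2^{-m-1}<|D_l|\le2^{-m}\},\qquad m\ge0 .$$
Let $I$ consist of those indices that are neither first nor last in their class. For $l\in I$, let $l^-$ and $l^+$ be the preceding and following indices in the same class. Put
$$q_l=D_l(y_l-y_{l^+})(y_l-y_{l^-})\quad(l\in I),\qquad q_l=0\quad(l\notin I),$$
$$\widehat X_{ij}=\sum_lq_l+\operatorname{Top}\big((y-g)\circ u-q\big).$$

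**Version B (supplied variance estimates).** Given arbitrary estimates $\hat s_l$ of $\sigma_l^2$, put
$$\widehat X_{ij}=\sum_lD_l\hat s_l+\operatorname{Top}\big((y-g)\circ u\big),\qquad \Gamma=\max_j\Big|\sum_l(A_j)_{ll}(\hat s_l-\sigma_l^2)\Big|.$$

In both versions, set $T_{ij}=\|f_i-y\|^2-\|f_j-y\|^2+4\widehat X_{ij}$. For $w$ in the probability simplex, define
$$f_w=\sum_iw_if_i,\qquad \mathcal V(w)=\sum_iw_i\|f_i-f_w\|^2,$$
$$\Phi(w)=\max_j\sum_iw_i\Big(T_{ij}+\tfrac14\|f_i-f_j\|^2\Big)-\mathcal V(w).$$
The estimator is $\hat f=f_{\hat w}$, where $\hat w$ is a measurable minimizer of $\Phi$. Since $-\mathcal V(w)=\|f_w\|^2-\sum_iw_i\|f_i\|^2$, finding $\hat w$ is a convex quadratic program.

**Theorem 4.** *For each $x\ge1$, each of the following bounds holds with probability at least $1-e^{-k}x^{-k/12}$.*

*(A) If $\sigma_l^2\le\sigma^2$ for all $l$, version A satisfies*
$$R(\hat f)\le Cx(k\sigma^2+V^2)+144\|g-\mu\|_{[K]}^2.$$

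*(B) If $\mathbb E\varepsilon_l^4\le\sigma^2\sigma_l^2$ for all $l$, version B satisfies*
$$R(\hat f)\le Cxk\sigma^2+144\|g-\mu\|_{[K]}^2+8\Gamma.$$

*Both inequalities also hold with $x=2$ after taking expectations of both sides.*

The hypothesis in (B) implies $\sigma_l^2\le\sigma^2$.

The main step of the proof shows that, after the diagonal correction, the error in (2) is small apart from $O(k)$ outlying summands. The operation $\operatorname{Top}$ recovers these. The difficulty is that the summands are dependent, and that the error must be controlled by the observed norm $\|u\|$. Lemmas 7 and 8 handle these two points.

Several ingredients are borrowed. Lemma 10 is the Q-aggregation inequality [15, 5, 2]. Clipping and trimming come from robust mean estimation [4, 10b], and pairwise comparison from tournaments [10a]. Difference estimates of variance go back at least to [14]. Decoupling by random subsets is used as in [16]. Lemma 8 combines the classical characteristic-function approach to small-ball probabilities with Herbst's argument.

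## 3. Sums with few outliers

Let $\psi(x)=\max(-1,\min(x,1))$. For $a\in\mathbb R^n$, define
$$G(a)=\sum_l\psi(a_l)^2+\Big|\sum_l\psi(a_l)\Big|.$$
This function is permutation invariant. Changing one coordinate changes it by at most $3$.

**Lemma 5.** *(a) For any four vectors, $G(a^1+\dots+a^4)\le12\sum_iG(a^i)$.*

*(b) If $Y$ has independent coordinates and $\alpha>0$, then*
$$\mathbb Ee^{\alpha G(Y)}\le2\exp\Big(\alpha\Big|\sum_l\mathbb EY_l\Big|+2e^{2\alpha}\sum_l\mathbb EY_l^2\Big), \tag{3}$$
$$\mathbb Ee^{\alpha G(Y)}\le\exp\Big(e^{2\alpha}\sum_l\mathbb E|Y_l|\Big). \tag{4}$$

*Proof.* (a) Let $x=x_1+\dots+x_4$ and $z=\sum_i|\psi(x_i)|$. Then $\psi(x)^2\le z^2\le4\sum_i\psi(x_i)^2$. The difference $|\psi(x)-\sum_i\psi(x_i)|$ vanishes if $z<1$, and is at most $1+z\le2z^2$ otherwise. Sum these bounds over the coordinates.

(b) For either sign,
$$\exp\{\alpha(\psi(x)^2\pm\psi(x))\}\le1\pm\alpha x+2e^{2\alpha}x^2 .$$
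For $|x|\le1$, expand the exponential: the terms of order at least two sum to at most $e^{2\alpha}x^2$, and $\alpha x^2\le e^{2\alpha}x^2$. For $|x|>1$, both the left side and $\alpha|x|$ are at most $e^{2\alpha}x^2$. Taking expectations, multiplying over $l$ and adding the two signs gives (3).

For (4), use $G(Y)\le2\sum_l|\psi(Y_l)|$ and $e^{2\alpha|\psi(x)|}\le1+e^{2\alpha}|x|$. ∎

**Lemma 6.** *If $\theta>0$ and $G(a/\theta)\le K$, then for every $\delta\in\mathbb R^n$,*
$$\Big|\sum_la_l-\operatorname{Top}(a+\delta)\Big|\le2K\theta+3\max_{|J|\le K}\sum_{l\in J}|\delta_l|.$$

*Proof.* By scaling, take $\theta=1$. Let $J$ be the set of indices selected by $\operatorname{Top}$, and let $O=\{l:|a_l|>1\}$. Then $|O|\le\min(K,n)=|J|$. The difference to be bounded equals
$$\sum_l\psi(a_l)-\sum_{l\in J}\psi(a_l)+\sum_{l\in O\setminus J}(a_l-\psi(a_l))-\sum_{l\in J}\delta_l .$$
Each of the first two sums is at most $K$ in absolute value.

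Match each $l\in O\setminus J$ with a distinct $l'\in J\setminus O$. Since $|a_l+\delta_l|\le|a_{l'}+\delta_{l'}|$, we have
$$|a_l-\psi(a_l)|=|a_l|-1\le|\delta_l|+|\delta_{l'}|.$$
Summing proves the lemma. ∎

**Lemma 7 (self-normalized decoupling).** *Let $\eta$ have independent coordinates with $\mathbb E\eta_l^2\le1$, and put $\bar\eta=\mathbb E\eta$. Let $v=v_0+B\eta$, where $v_0$ and $B$ are deterministic and $B$ has zero diagonal and columns $B_l$. Set*
$$\beta^2=\|v\|^2+\sum_l\|B_l\|^2\eta_l^2 .$$
*Then, for all $\alpha,\theta>0$,*
$$\mathbb E\exp\Big\{\frac{\alpha}{21}G\Big(\frac{\eta\circ v}{\theta}\Big)-\frac{2\alpha\|\bar\eta\|\beta}{\theta}-\frac{8e^{2\alpha}\beta^2}{\theta^2}\Big\}\le2 .$$

*Proof.* Let $\chi$ be a vector of independent uniform signs, independent of $\eta$. Put
$$\tilde v=v+B(\chi\circ\eta),\qquad Y_l=(1-\chi_l)\eta_l\tilde v_l/\theta .$$
Condition on $\chi$ and on the $\eta_l$ with $\chi_l=1$. Then $\tilde v$ is fixed and the $Y_l$ are independent. Hence (3) gives
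$$\mathbb E\exp\big\{\alpha G(Y)-2\alpha\|\bar\eta\|\|\tilde v\|/\theta-8e^{2\alpha}\|\tilde v\|^2/\theta^2\big\}\le2 .$$
We have $\mathbb E_\chi\|\tilde v\|^2=\beta^2$ and $\mathbb E_\chi\|\tilde v\|\le\beta$. By Jensen's inequality in $\chi$, it therefore suffices to prove
$$G(\eta\circ v/\theta)\le21\,\mathbb E_\chi G(Y). \tag{5}$$

Since $B_{ll}=0$, the variable $\tilde v_l$ does not involve $\chi_l$. Thus $\mathbb E_\chi Y_l=\eta_lv_l/\theta$. Also $\tilde v_l$ is a constant plus a Rademacher sum, so $\mathbb E_\chi\tilde v_l^4\le3(\mathbb E_\chi\tilde v_l^2)^2$. With $z_l=\mathbb E_\chi Y_l^2$, this gives $\mathbb E_\chi Y_l^4\le6z_l^2$. By Cauchy–Schwarz,
$$\mathbb E_\chi\psi(Y_l)^2\ge\mathbb E_\chi\frac{Y_l^2}{1+Y_l^2}\ge\frac{z_l}{1+6z_l}\ge\frac{\min(z_l,1)}7 .$$
On the other hand,
$$\psi(\mathbb E_\chi Y_l)^2\le\min(z_l,1),\qquad|\psi(\mathbb E_\chi Y_l)-\mathbb E_\chi\psi(Y_l)|\le2\min(z_l,1).$$
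The last bound is trivial if $z_l>1$. If $z_l\le1$, it follows from $|\mathbb E_\chi Y_l|\le1$ and $|x-\psi(x)|\le x^2$. Summing over $l$ proves (5). ∎

## 4. A small-ball inequality

Lemma 7 involves the column sum $\sum_l\|B_l\|^2\eta_l^2$. The next lemma controls a truncated column sum by $\|u\|^2$. It needs no lower bound on the variances.

**Lemma 8.** *Assume $\sigma_l\le1$ for all $l$. For every $s\ge10$,*
$$\mathbb E\exp\Big\{\frac1{4s^2}\sum_l\min(c_l^2\varepsilon_l^2,\,s^2\log s)-\frac{\|u\|^2}{2s^2}\Big\}\le1 .$$

*Proof.* Put
$$\kappa=s^{-3/2},\qquad z_l=c_l\varepsilon_l/s,\qquad W_l=\min(e^{z_l^2/4},s^{1/4}),\qquad \pi_l=\mathbb E\min(z_l^2,1).$$
Primes denote independent copies. We must bound $E:=\mathbb E\big[e^{-\|u\|^2/(2s^2)}\prod_lW_l\big]$.

*Step 1: Fourier representation.* Let $\gamma\sim N(0,I_n)$ be independent of the errors, and put $t=\Delta^\top\gamma/s$. Since $e^{-\|u\|^2/(2s^2)}=\mathbb E_\gamma e^{i\langle\gamma,u\rangle/s}$, independence gives
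$$E\le\mathbb E_\gamma\prod_l\big|\mathbb E_\varepsilon W_le^{it_l\varepsilon_l}\big|.$$
Applying $|z|\le e^{(|z|^2-1)/2}$ to each factor yields $E\le e^P\,\mathbb E_\gamma e^{-F(\gamma)}$, where
$$P=\frac12\sum_l\big((\mathbb EW_l)^2-1\big),\qquad F(\gamma)=\sum_l\mathbb E_{\varepsilon,\varepsilon'}\Big[W_lW_l'\sin^2\frac{t_l(\varepsilon_l-\varepsilon_l')}2\Big].$$

*Step 2: the lower tail of $F$.* The function $F$ is bounded and $C^1$. Its square root is an $L^2$ norm. The triangle inequality and $W_lW_l'\le s^{1/2}$ therefore give
$$\big|\sqrt{F(\gamma)}-\sqrt{F(\tilde\gamma)}\big|^2\le\tfrac12s^{1/2}\|t-\tilde t\|^2\le\tfrac12\kappa\|\gamma-\tilde\gamma\|^2 .$$
Hence $\|\nabla F\|^2\le2\kappa F$.

The Gaussian logarithmic Sobolev inequality [8] states that
$$\mathbb E[f^2\log f^2]-\mathbb Ef^2\log\mathbb Ef^2\le2\,\mathbb E\|\nabla f\|^2 .$$
Apply it to $f=e^{-xF/2}$. For $\varphi(x)=-\log\mathbb Ee^{-xF}$ it gives $\varphi-x\varphi'\le\kappa x^2\varphi'$. So $(1+\kappa x)\varphi(x)/x$ is nondecreasing for $x>0$. Its limit at $0$ is $\mathbb EF$, and therefore
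$$\mathbb Ee^{-F}\le\exp\{-\mathbb EF/(1+\kappa)\}.$$
It remains to prove that $\mathbb EF\ge(1+\kappa)P$.

*Step 3: the mean of $F$.* Since $t_l\sim N(0,c_l^2/s^2)$,
$$\mathbb EF=P+\frac12\sum_l(1-N_l),\qquad N_l=\mathbb E\big[W_lW_l'e^{-(z_l-z_l')^2/2}\big].$$
Drop the index $l$ and put $\zeta=We^{-z^2/2}$. Expanding $e^{zz'}$ gives
$$N=\sum_{m\ge0}\frac{(\mathbb E\zeta z^m)^2}{m!}.$$
The exchange of sum and expectation is valid because $\zeta\zeta'e^{|zz'|}\le s^{1/2}$.

From $e^{-z^2/2}\le\zeta\le e^{-z^2/4}$ we get
$$\tfrac15\min(z^2,1)\le1-\zeta\le\min(z^2,1).$$
Recall that $\mathbb Ez=0$ and $\mathbb Ez^2\le s^{-2}$. We bound the series in three parts.

* The term $m=0$ is at most $1-\pi/5$.
* The term $m=1$ equals $(\mathbb E(\zeta-1)z)^2$, which is at most $s^{-2}\pi$.
* By Cauchy–Schwarz, the remaining terms sum to at most
$$s^{-2}\sum_{m\ge2}\frac{\mathbb E\zeta^2z^{2m-2}}{m!}\le s^{-2}\,\mathbb E\big[W^2(1-e^{-z^2})\big]\le\kappa\pi .$$

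Thus $1-N_l\ge(1/5-2\kappa)\pi_l\ge\pi_l/10$, and so $\mathbb EF\ge P+\sum_l\pi_l/20$.

Finally, $W^2-1\le s^{1/2}\min(z^2,1)$. This gives $\kappa P\le\sum_l\pi_l/(2s)\le\sum_l\pi_l/20$, as required. ∎

## 5. The estimate for one pair

Define
$$a_l=\varepsilon_lu_l-q_l\ \text{ in version A},\qquad a_l=\varepsilon_lu_l-D_l\sigma_l^2\ \text{ in version B}.$$

**Proposition 9.** *Assume $\sigma_l\le1$ for all $l$. In version A assume also $V^2\le k$, and in version B assume also $\mathbb E\varepsilon_l^4\le\sigma_l^2$. There is an absolute constant $s_0$ such that, for $s\ge s_0$,*
$$\mathbb P\big(\|u\|^2\le ks^2,\ G(a/s^{3/2})>K\big)\le8\,(e\,s^{-1/4})^k .$$

*Proof.* Put
$$\alpha=\tfrac14\log s,\qquad\theta=s^{3/2},\qquad\tau^2=s^2\log s,\qquad p_*=(e\,s^{-1/4})^k=e^{k-\alpha k}.$$

*Step 1: a good event.* Let $U_l=\min(c_l^2\varepsilon_l^2/\tau^2,1)$ and
$$\mathcal E=\Big\{\|u\|^2\le ks^2,\ \sum_lU_l\le k\Big\}.$$
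Lemma 8 and Markov's inequality give $\mathbb P(\|u\|^2\le ks^2,\ \sum_lU_l>k)\le p_*$. So it suffices to prove
$$\mathbb P(\mathcal E,\ G(a/\theta)>K)\le7p_*.$$

Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\mathbb P(\mathcal E)\le\exp(k-\frac12\sum_l\mathbb EU_l)$. This is at most $p_*$ unless
$$\sum_l\mathbb EU_l\le k\log s. \tag{6}$$
We assume (6) from now on.

*Step 2: freezing the large errors.* Put
$$H=\{l:c_l|\varepsilon_l|>\tau\},\qquad\eta_l=\varepsilon_l\mathbf 1_{\{l\notin H\}}.$$
On $\mathcal E$ we have $|H|\le k$ and $\|c\circ\eta\|^2\le k\tau^2$.

Let $\mathcal F$ be the $\sigma$-field generated by $\varepsilon-\eta$. It determines $H$. Given $\mathcal F$, the $\eta_l$ are independent. They vanish on $H$. Off $H$, the variable $\eta_l$ has the law of $\varepsilon_l$ conditioned on $c_l|\varepsilon_l|\le\tau$, so its second moment is at most $1$.

Let $p_l=\mathbb P(l\in H)$. Then $p_l\le\mathbb EU_l\le\tau^{-2}\le1/2$. Since $\mathbb E\varepsilon_l=0$, Cauchy–Schwarz shows that $\bar\eta=\mathbb E[\eta\mid\mathcal F]$ satisfies $|\bar\eta_l|\le\sqrt{p_l}/(1-p_l)$. By (6),
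$$\|\bar\eta\|^2\le4k\log s .$$

Call a random vector *admissible* if, after a permutation, it has the form $\eta\circ v$ of Lemma 7, where $v_0$ and $B$ are $\mathcal F$-measurable and
$$\|B_l\|\le5c_l\ \text{ for all }l,\qquad\|v\|\le\|u\|+5\|c\circ\eta\|+3\sqrt k .$$
For such a vector, $\beta^2\le Ck\tau^2$ on $\mathcal E$. On this event the two subtracted terms in Lemma 7 total at most $Ck(\log s)^2/\sqrt s$. This is at most $k$ if $s_0$ is large. Applying Lemma 7 conditionally on $\mathcal F$, every admissible $a'$ satisfies
$$\mathbb P(\mathcal E,\ G(a'/\theta)>21k)\le2p_*. \tag{7}$$

We will also use the identity
$$u-D\circ\eta=\big[h+\Delta(\varepsilon-\eta)\big]+(\Delta-\operatorname{diag}D)\eta. \tag{8}$$
Here the bracket is $\mathcal F$-measurable and the matrix has zero diagonal.

*Step 3: version A.* For $l\in I$, put $d_l^\pm=\mu_l-\mu_{l^\pm}$. The maps $l\mapsto l^\pm$ are injective, and $l,l^+,l^-$ are distinct. Summing over the dyadic classes, we obtain
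$$|D_l|\le2c_{l^\pm},\qquad\sum_{l\in I}|D_l|(d_l^\pm)^2\le2V^2\le2k,\qquad\sum_{l\notin I}|D_l|\le4. \tag{9}$$

Except at the at most $3|H|$ indices for which $l$, $l^+$ or $l^-$ lies in $H$, expanding $q_l$ gives $a_l=a_l^1+a_l^2+a_l^3+a_l^4$, where
$$\begin{aligned}
a_l^1&=\eta_l\big[u_l-D_l\eta_l-\mathbf 1_{\{l\in I\}}D_l(d_l^++d_l^--\eta_{l^+}-\eta_{l^-})\big],\\
a_l^2&=\mathbf 1_{\{l\in I\}}\,\eta_{l^+}D_l(d_l^--\eta_{l^-}),\\
a_l^3&=\mathbf 1_{\{l\in I\}}\,\eta_{l^-}D_ld_l^+,\\
a_l^4&=\mathbf 1_{\{l\notin I\}}D_l\eta_l^2-\mathbf 1_{\{l\in I\}}D_ld_l^+d_l^- .
\end{aligned}$$

The vector $a^1$ is admissible by (8) and (9). Indeed, the neighbour terms add at most two entries to column $l$ of the matrix in (8), each of size at most $2c_l$. The terms in $d^\pm$ contribute at most $2\sqrt{2k}$ to $\|v\|$. The vectors $a^2$ and $a^3$ are admissible for the same reasons, after reindexing by $l^+$ and $l^-$ respectively.

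Given $\mathcal F$, the coordinates of $a^4$ are independent. By (9), the sum of their absolute first moments is at most $2k+4\le3k$. So (4) gives
$$\mathbb P(G(a^4/\theta)>k)\le e^{-\alpha k+3k/s}\le p_* .$$
Now apply (7) three times and use Lemma 5(a). On $\mathcal E$, outside an event of probability at most $7p_*$,
$$G(a/\theta)\le12(3\cdot21k+k)+9k=777k\le K .$$

*Step 4: version B.* Off $H$ we have $a_l=a_l'+a_l''$, where
$$a'=\eta\circ(u-D\circ\eta),\qquad a_l''=D_l(\varepsilon_l^2-\sigma_l^2).$$
The vector $a'$ is admissible by (8).

The bound $\min(x,1)\ge x-x^2/4$ and the assumption $\mathbb E\varepsilon_l^4\le\sigma_l^2$ give $\mathbb EU_l\ge c_l^2\sigma_l^2/(2\tau^2)$. Hence, by (6),
$$\sum_l\mathbb E(a_l'')^2\le\sum_lc_l^2\sigma_l^2\le2k\tau^2\log s .$$
The $a_l''$ are independent and centred. So (3), applied without conditioning, gives
$$\mathbb P(G(a''/\theta)>k)\le2\exp\{-\alpha k+4k(\log s)^2/\sqrt s\}\le2p_* .$$
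On $\mathcal E$, outside an event of probability at most $4p_*$, we conclude that $G(a/\theta)\le12\cdot22k+3k\le K$. ∎

## 6. Proofs of the upper bounds

We use the identity, valid for every $z\in\mathbb R^n$,
$$\sum_iw_i\|f_i-z\|^2=\|f_w-z\|^2+\mathcal V(w). \tag{10}$$

**Lemma 10.** *Let $\ell_1,\dots,\ell_M$ be real numbers. Let $w^\circ$ minimize $Q(w)=\sum_iw_i\ell_i-\frac12\mathcal V(w)$ over the simplex. Then, for every $j$,*
$$\sum_iw_i^\circ\Big(\ell_i-\ell_j+\tfrac12\|f_i-f_j\|^2\Big)\le\mathcal V(w^\circ).$$

*Proof.* The function $Q$ is a linear function plus $\frac12\|f_w\|^2$. It equals $\ell_j$ at the $j$-th vertex. First-order optimality gives $\ell_j\ge Q(w^\circ)+\frac12\|f_{w^\circ}-f_j\|^2$. Now apply (10) with $z=f_j$. ∎

### Proof of Theorem 4

*A deterministic reduction.* Suppose that, for some $W$ and all $i,j$,
$$|T_{ij}-(L_i-L_j)|\le\tfrac14\|f_i-f_j\|^2+W. \tag{11}$$
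By (10) with $z=\mu$, we have $R(f_w)\le\Phi(w)+W$ for every $w$. Lemma 10 with $\ell_i=L_i$ gives $\Phi(w^\circ)\le W$. Since $\hat w$ minimizes $\Phi$,
$$R(\hat f)\le2W. \tag{12}$$

*Normalization.* The procedure is scale equivariant, and we may suppose $\sigma>0$. Rescale so that $\sigma^2+V^2/k=1$ in version A and $\sigma=1$ in version B. Proposition 9 then applies. Put $\Gamma=0$ in version A.

*Union bound.* Let $s=s_1x^{2/3}$, where $s_1\ge\max(s_0,e^{32})$ is an absolute constant. Apply Proposition 9 to every pair $(i,j)$ and every scale $2^ms$, $m\ge0$. The exceptional probabilities sum to at most
$$16M^2(e\,s^{-1/4})^k\le(e^4s^{-1/4})^k\le s^{-k/8}\le e^{-k}x^{-k/12}.$$
We work outside these exceptional events.

*Verification of (11).* Fix a pair. Let $\bar s$ be the smallest scale $2^ms$ with $\|u\|^2\le k\bar s^2$. Then $G(a/\bar s^{3/2})\le K$.

In version A,
$$\langle\varepsilon,u\rangle-\widehat X_{ij}=\sum_la_l-\operatorname{Top}(a+\delta),\qquad\delta=(\mu-g)\circ u .$$
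In version B, the same identity holds with $\delta_l=(\mu_l-g_l)u_l+D_l\sigma_l^2$ and the additional term $\sum_lD_l(\sigma_l^2-\hat s_l)$. That term is at most $\Gamma$ in absolute value.

In both cases, Lemma 6 and Cauchy–Schwarz give
$$\begin{aligned}
4|\langle\varepsilon,u\rangle-\widehat X_{ij}|&\le20K\bar s^{3/2}+12\|g-\mu\|_{[K]}\|u\|+4\Gamma\\
&\le20K\bar s^{3/2}+\tfrac12\|u\|^2+72\|g-\mu\|_{[K]}^2+4\Gamma .
\end{aligned}$$
If $\bar s>s$, then $\|u\|^2>k\bar s^2/4$. As $\bar s\ge e^{32}$, this implies $20K\bar s^{3/2}\le\|u\|^2/2$. By (2), inequality (11) therefore holds with
$$W=20Ks_1^{3/2}x+72\|g-\mu\|_{[K]}^2+4\Gamma .$$
Now (12) gives the deviation bounds, after undoing the scaling. The bounds in expectation follow by integration, since $1+e^{-k}\int_1^\infty x^{-k/12}\,dx\le2$ for $k\ge16$. ∎

### Proof of Theorem 1

Use version A with $k=\max(16,\lceil\log M\rceil)$. Split $\{1,\dots,n\}$ into $N=\lfloor\sqrt n\rfloor$ consecutive blocks, with sizes between $N$ and $N+2\le3\sqrt n$. Let $g_l$ be the average of $y$ over the block containing $l$.

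Each of the $N$ block averages has variance at most $\sigma^2/N$. Hence $\mathbb E\|g-\mathbb Eg\|_\infty^2\le\sigma^2$, and
$$\mathbb E\|g-\mu\|_{[K]}^2\le2K\sigma^2+2\|\mathbb Eg-\mu\|_{[K]}^2\le2K(\sigma^2+\omega^2). \tag{13}$$
Here $\omega=\max_l\mu_l-\min_l\mu_l\le V$. Theorem 4(A) now gives the first assertion.

Suppose $\int_0^1S'^2\le r$. For $x<x'$ we have $(S(x')-S(x))^2\le(x'-x)\int_x^{x'}S'^2$. This gives $V^2\le r$. It also shows that a block of size $m$ contributes to $\|\mathbb Eg-\mu\|^2$ at most $m^2/n$ times the integral of $S'^2$ over its span. Thus $\|\mathbb Eg-\mu\|^2\le9r$. The first inequality in (13) and Theorem 4(A) give the second assertion. ∎

### Proof of Corollary 2

If the $\sigma_l$ are random, condition on them and integrate at the end. For odd $n$, the functions $\phi_1,\dots,\phi_n$ are orthonormal on the design. So the matrix $A_\lambda$ of $\widehat S_\lambda$ has norm at most one, and part (i) follows from Theorem 1.

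For (ii) and (iii), the hypothesis of Theorem 4(B) holds with $\sigma^2=\xi^*\sigma_*$. Take $\hat s_l=\hat\varsigma_n$ for all $l$. Since $(A_\lambda)_{ll}=n^{-1}\sum_j\lambda(j)\phi_j^2(l/n)$,
$$\sum_l(A_\lambda)_{ll}(\hat\varsigma_n-\sigma_l^2)=(\hat\varsigma_n-\varsigma_n)\sum_j\lambda(j)-\frac1n\sum_l\sigma_l^2\sum_j\lambda(j)\big(\phi_j^2(l/n)-1\big).$$
Thus $\mathbb E\Gamma\le\gamma_n$. If the variances are known, take $\hat s_l=\sigma_l^2$, so that $\Gamma=0$. Theorem 4(B) and (13) give (ii).

For (iii), use the ordinary Q-aggregate $f_{w^\circ}$ of Lemma 10, with
$$\ell_i=\|f_i-y\|^2+2\sum_l(A_i)_{ll}\hat s_l .$$
Fix $j$. By Lemma 10, (2) and (10),
$$\|f_{w^\circ}-\mu\|^2-L_j\le4\Gamma+2\max_iZ_i,\qquad Z_i=2\langle\varepsilon,u\rangle-2\sum_lD_l\sigma_l^2-\|u\|^2 .$$
We have $\mathbb EZ_i=-d^2$, where $d^2=\|h\|^2+\sum_lc_l^2\sigma_l^2$. Up to an additive constant,
$$Z_i=2\langle(I_n-\Delta^\top)h,\varepsilon\rangle+\varepsilon^\top B\varepsilon,\qquad B=(2I_n-\Delta^\top)\Delta .$$
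The linear term has variance at most $16\sigma^2\|h\|^2$. Since $\|B_l\|\le3c_l$, the quadratic term has variance
$$\sum_lB_{ll}^2\operatorname{Var}(\varepsilon_l^2)+\sum_{l<m}(B_{lm}+B_{ml})^2\sigma_l^2\sigma_m^2\le18\sigma^2\sum_lc_l^2\sigma_l^2 .$$
Therefore $\operatorname{Var}Z_i\le36\sigma^2d^2$.

If $d=0$, then $Z_i=0$ almost surely. Otherwise, the inequality $(x-d^2)_+\le x^2/(4d^2)$ gives $\mathbb E(Z_i)_+\le9\sigma^2$. Summing over $i$ and minimizing over $j$ proves (iii). ∎

## 7. Proof of Proposition 3

**(i)** Let $\Lambda=\{0,1\}^m\times\{0\}^{n-m}$. Draw
$$S=\sqrt{\sigma_*/n}\,\sum_{j\le m}\vartheta_j\phi_j ,$$
where the $\vartheta_j$ are independent, equal to $\sqrt8$ with probability $p=1/(1+e^4)$ and to $0$ otherwise. Then
$$\int_0^1(S^2+S'^2)\le8m(1+\pi^2m^2)\sigma_*/n\le r ,$$
so $S\in W_r^1$. Choosing $\lambda$ as the indicator of the support of $\vartheta$ shows that the prior mean of the oracle risk is at most $pm\sigma_*/n$.

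In rescaled Fourier coordinates, we observe $\vartheta_j+N(0,1)$ independently for each $j$. Let $\varphi_0$ and $\varphi_1$ be the densities of $N(0,1)$ and $N(\sqrt8,1)$. On $(-\infty,\sqrt8]$ we have $p\varphi_1\le(1-p)\varphi_0$. So the Bayes risk for one coordinate is
$$8\int\frac{p(1-p)\varphi_0\varphi_1}{p\varphi_1+(1-p)\varphi_0}\ge4p\int_{-\infty}^{\sqrt8}\varphi_1=2p .$$
The prior mean of the excess risk is therefore at least $pm\sigma_*/n$. Since $p>1/56$, the claim follows.

**(ii)** Choose $M$ disjoint intervals of $d$ indices each. Let $f_j$ be $B$ times the indicator of the $j$-th interval. Put $p=M^{-1/d}\le1/2$, and let
$$\varepsilon_l=B(\zeta_l-\mathbb E\zeta_l),\qquad\mathbb P(\zeta_l=m)=(1-p)p^m\quad(m\ge0),$$
with the $\zeta_l$ independent. The variance is $B^2p/(1-p)^2$, which lies in the stated range.

Take $\mu=f_J$ with $J$ uniform. The oracle loss is then zero. Observing $y$ is equivalent to observing $Z=\zeta+f_J/B$. Relative to the law of $\zeta$, the likelihood of $j$ is $p^{-d}$ if $Z\ge1$ throughout the $j$-th interval, and $0$ otherwise. So the posterior is uniform on the $N$ intervals with this property, and the posterior risk is at least $dB^2(1-1/N)$.

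The variable $N-1$ is binomial with parameters $M-1$ and $1/M$. Hence $\mathbb P(N\ge2)\ge1/2$, and the Bayes risk is at least $dB^2/4$. ∎
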